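\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rex}{\operatorname{rex}}
\newcommand{\row}{\mathbf{v}}

\title{On the minimum rank of higher inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $r$-graph $G$ and $1\le s<r$, the matrix $M_s^r(G)$ records which $s$-sets lie in which edges. Frankl and Tokushige asked how small its rank can be, given the number of edges. Keevash showed that $\binom xr$ edges force rank at least $\binom xs$ when $x$ is sufficiently large in terms of $r$. We prove this, with the case of equality, for all $x\ge 12r$. The statement fails for some $x>2r-1$, so the range is best possible up to the constant. We also answer a question of Grosu, Person and Szab\'o: in the random $r$-graph process the matrix reaches its final rank, over all fields at once, exactly when its last zero column disappears. Finally, we determine the order of magnitude of the local resilience of the rank.
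\end{abstract}
\maketitle

\section{Introduction}

The $s$-shadow of a family of $r$-sets consists of the $s$-sets contained in some member of the family. The Kruskal--Katona theorem \cite{Kat,Kru} gives its minimum size for a family of given size. We shall use the following form of that theorem, in which $\binom xr$ is regarded as a polynomial in $x$.

\begin{theorem}[Lov\'asz, \cite{Lov}]\label{thm:lovasz}
Let $r\ge s\ge0$ and let $x\ge r$ be real. A family of $\binom xr$ sets of size $r$ has an $s$-shadow of size at least $\binom xs$.
\end{theorem}

We identify an $r$-graph $G$ with its set of edges, and write $K_n^r$ for the complete $r$-graph on $[n]$. The \emph{higher inclusion matrix} $M_s^r(G)$ has a row for each edge $A$ and a column for each $s$-set $S$ of vertices. Its entry is $1$ if $S\subseteq A$ and $0$ otherwise. Unless we say otherwise, ranks are taken over the reals. Gottlieb \cite{Got} proved that $\rk M_s^r(K_n^r)=\binom ns$ for $n\ge r+s$.

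The non-zero columns of $M_s^r(G)$ are indexed by the $s$-shadow, so a lower bound on the rank is stronger than the same bound on the shadow. Frankl and Tokushige \cite{FT} posed the problem of finding the minimum rank in terms of $|G|$. The main known result is the following.

\begin{theorem}[Keevash, \cite{Kee}]\label{thm:keevash}
For all $r>s\ge1$ there is $n_{r,s}$ such that every $r$-graph $G$ with $|G|=\binom xr\ge n_{r,s}$ satisfies $\rk M_s^r(G)\ge\binom xs$. Equality holds only for complete $r$-graphs.
\end{theorem}

Unlike Theorem~\ref{thm:lovasz}, this is false without an assumption on the size: a $4$-cycle has more edges than a triangle, but the same rank. For $s=1$ the problem was solved completely by Ahlswede, Aydinian and Khachatrian \cite{AAK}, and their result shows that $x\ge2r$ suffices in this case. For $s\ge2$ no bound on $n_{r,s}$ is stated in \cite{Kee}. Thus Theorem~\ref{thm:keevash} gives no information when $r$ is comparable with $x$.

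Grosu, Person and Szab\'o \cite{GPS} introduced the function $\rex(n,t,r,s)$, the largest size of an $r$-graph on $[n]$ whose matrix has rank at most $\binom ns-t$. They determined it for $n$ large in terms of $r$ and for $t$ at most a small multiple of $n$. Plaza and Xiang \cite{PX} studied the case $t=1$ over arbitrary fields.

Two further questions were raised in \cite{GPS}. The first asks for the threshold at which the random $r$-graph has rank $\binom ns$. It was placed between $s(r-s)!\ln n/n^{r-s}$ and $O(\ln^2n/n^{r-s})$, and the lower bound was expected to be the truth. The second asks for the \emph{local resilience} $m(n,r,s)$. This is the largest $m$ such that $\rk M_s^r(K_n^r\setminus F)=\binom ns$ whenever every $s$-set lies in at most $m$ members of $F$. The bound obtained there is $m(n,r,s)=\Omega(n^{r+1-2s})$, for $r\ge2s-1$.

\section{New Results}

Our main result shows that the algebraic form of Lov\'asz's theorem holds as soon as $x$ is a constant multiple of $r$, uniformly in $s$.

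\begin{theorem}\label{thm:main}
Let $r>s\ge1$, let $x\ge12r$ be real, and let $G$ be an $r$-graph with $\binom xr$ edges, on any number of vertices. Then
\[
\rk M_s^r(G)\ge\binom xs .
\]
Equality holds if and only if $x$ is an integer and $G$ is $K_x^r$, possibly with isolated vertices.
\end{theorem}

In particular, for all integers $n\ge x\ge12r$,
\[
\rex\left(n,\binom ns-\binom xs,r,s\right)=\binom xr ,
\]
and the extremal $r$-graph is unique. The range in Theorem~\ref{thm:main} cannot be improved by more than a constant factor, for any $r$ and $s$.

\begin{theorem}\label{thm:sharp}
For all $r>s\ge1$ there is an $r$-graph $G$ with $|G|=\binom xr$, $x>2r-1$, and $\rk M_s^r(G)<\binom xs$.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is that an induction by deleting vertices eventually reaches $r$-graphs for which the statement is false. We therefore prove a bound with an error term, valid for all $r$-graphs. We show that each deletion gains a little, unless the $r$-graph is nearly complete. Over a linear number of deletions these gains cancel the error exactly.

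Next we answer the question on random $r$-graphs, in a hitting-time form and over the integers. In the \emph{random $r$-graph process} the $r$-subsets of $[n]$ are added one at a time in uniformly random order. Let $\Lambda(G)$ be the additive group generated by the rows of $M_s^r(G)$.

\begin{theorem}\label{thm:random}
Fix $r>s\ge1$. Let $G$ be the first $r$-graph in the process in which every $s$-set lies in an edge. With probability tending to $1$ as $n\to\infty$, we have $\Lambda(G)=\Lambda(K_n^r)$.
\end{theorem}

So over every field the rank reaches that of $M_s^r(K_n^r)$ at this moment. It cannot do so earlier, because there is still a zero column. Consequently the sharp threshold for full rank is $s(r-s)!\ln n/n^{r-s}$.

Our last result gives the order of the local resilience for all fixed $r$ and $s$. For $s=r-1$ it gives the value up to an additive constant.

\begin{theorem}\label{thm:local}
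Let $r>s\ge1$ and $n\ge r+s$. Then
\[
\binom rs^{-1}\binom{n-2s}{r-s}\le m(n,r,s)+1\le\binom{n-s}{r-s}.
\]
If $n\ge r^2$, then $n/r-3<m(n,r,r-1)<n/r$.
\end{theorem}

Section~\ref{sec:approx} contains two approximate bounds on the rank, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from them. Theorems~\ref{thm:sharp}, \ref{thm:random} and~\ref{thm:local} are proved in Sections~\ref{sec:tight}, \ref{sec:random} and~\ref{sec:local}.

\section{Approximate bounds on the rank}\label{sec:approx}

Throughout we write $u=r-s$, $t_+=\max\{t,0\}$ and $\binom y{\le k}=\sum_{i=0}^k\binom yi$. For a vertex $v$, let $G-v$ consist of the edges avoiding $v$, and let $G/v=\{A\setminus\{v\}:v\in A\in G\}$. Both are hypergraphs on the remaining vertices.

For a set $S$ of vertices, let $X_S$ be the function on $G$ which is $1$ on the edges containing $S$ and $0$ on the others. Let $h_s(G)$ be the dimension of the span of all $X_S$ with $|S|\le s$. For $|T|\le s\le r$ we have
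\[
\binom{r-|T|}{s-|T|}X_T=\sum_{S\supseteq T,\ |S|=s}X_S ,
\]
and so $h_s(G)=\rk M_s^r(G)$. Clearly $h_r(G)=|G|$, and $h_0(G)=1$ if $G$ has an edge. Also, $h_s$ is the dimension of the space of polynomials of degree at most $s$ on the characteristic vectors of the edges. It is therefore unchanged if every edge is replaced by its complement.

We use the following inequality of Keevash \cite{Kee}, which is also the basis of the inductions in \cite{Kee} and \cite{GPS}.

\begin{observation}\label{obs:split}
For $s\ge1$ and every vertex $v$, we have $h_s(G)\ge h_s(G-v)+h_{s-1}(G/v)$.
\end{observation}

\begin{proof}
Restrict our space of functions to $G-v$. The image has dimension $h_s(G-v)$. The kernel contains all $X_S$ with $v\in S$ and $|S|\le s$, and these span a space of dimension $h_{s-1}(G/v)$.
\end{proof}

\subsection{A bound for arbitrary $r$-graphs}
The first step of the next proof is the usual passage to standard monomials; see \cite{MR,GGHNY}, and \cite{KS} for minimum ranks of non-uniform families.

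\begin{lemma}\label{lem:down}
Let $r>s\ge1$, let $x\ge3r$ be real, and let $G$ be an $r$-graph with $|G|\le\binom xr$. Then
\[
h_s(G)\ge\frac{|G|}{\binom xr}\binom xs\left(1+\frac{us}{(x-2r)^2}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Order the subsets of the vertex set $[n]$ by size, and sets $S$ of equal size by $\sum_{i\in S}2^i$. Let $\mathcal D$ consist of the sets $S$ for which $X_S$ is not in the span of the earlier functions. Suppose $S\notin\mathcal D$ and $v\notin S$. Multiplying a relation for $X_S$ by $X_{\{v\}}$ shows that $S\cup\{v\}\notin\mathcal D$. Hence $\mathcal D$ is closed under taking subsets. If $f_i$ is the number of its members of size $i$, then
\[
|G|=f_0+\dots+f_r,\qquad h_s(G)=f_0+\dots+f_s .
\]

We claim that for every real $y\ge r$,
\begin{equation}\label{eq:down}
h_s(G)\ge\binom y{\le s}\min\left\{1,\ |G|\Big/\binom y{\le r}\right\}.
\end{equation}
If $f_s=0$, then $h_s(G)=|G|$ and this is clear. Otherwise write $f_s=\binom ws$ with $w\ge s$. By Theorem~\ref{thm:lovasz}, $f_i\ge\binom wi$ for $i\le s$. This proves \eqref{eq:down} when $w\ge y$.

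Now let $w<y$. For $i>s$, the same theorem shows that either $f_i=0$, or $w\ge i$ and $f_i\le\binom wi$. The ratio $\binom wi/\binom ws$ decreases with $w$ when $i<s$, and increases with $w\ge i$ when $i>s$. So, with $\theta=f_s/\binom ys$, we have $f_i\ge\theta\binom yi$ for $i\le s$ and $f_i\le\theta\binom yi$ for $s<i\le r$. Thus $|G|/h_s(G)\le\binom y{\le r}/\binom y{\le s}$, which proves \eqref{eq:down}.

Since $x\ge3r$, we have $\binom{x-2}{i-1}\le\frac12\binom{x-2}i$ for $i\le r-1$. Therefore $\binom{x-2}{\le r-3}\le\binom{x-2}{r-1}$, and Pascal's identity gives
\[
\binom{x-2}{\le r}\le\binom xr\le\binom{x-1}{\le r}.
\]
Choose $z\in[x-1,x]$ with $\binom{z-1}{\le r}=\binom xr$. By \eqref{eq:down} with $y=z-1$, it remains to show that
\begin{equation}\label{eq:goal}
\binom xs\Big/\binom{z-1}{\le s}\le1+\frac{us}{(x-2r)^2}.
\end{equation}

Let $q(t)=t/(z-t)$. For $k\le r$ we can write
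\[
\binom{z-1}{\le k}=\binom zk(1+kc_k),\qquad\text{where}\quad c_k=\frac1z\sum_{i\ge1}\prod_{l=1}^iq\big((k-l)_+\big).
\]
On $[0,r-1]$ we have $0\le q\le q(r-1)$ and $0\le q'\le z/(z-r+1)^2$. Consequently
\[
0\le c_r-c_s\le\frac u{(z-r+1)^2}\sum_{i\ge1}i\,q(r-1)^{i-1}=\frac u{(z-2r+2)^2}\le\frac u{(x-2r)^2}.
\]
The ratios $(x-i)/(z-i)$ are non-decreasing in $i$, so
\[
\binom xs\Big/\binom zs\le\left(\binom xr\Big/\binom zr\right)^{s/r}=(1+rc_r)^{s/r}\le1+sc_r .
\]
The left side of \eqref{eq:goal} is thus at most $(1+sc_r)/(1+sc_s)\le1+s(c_r-c_s)$, as required.
\end{proof}

\subsection{A bound for nearly complete $r$-graphs}
If $G$ is nearly complete, we need an error term which vanishes with the number of missing edges. For $\lambda\ge0$ let
\[
\psi_\lambda(\alpha)=\frac{\alpha}{\alpha+\lambda(1-\alpha)}\quad(0<\alpha\le1),\qquad\psi_\lambda(0)=0 .
\]
This is convex and non-increasing in $\lambda$. For $\lambda\le1$ it is concave in $\alpha$. We say that $(n,r,s)$ \emph{admits} $\lambda$ if every $r$-graph $G$ on $n$ vertices satisfies
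\[
h_s(G)\ge\psi_\lambda\Big(|G|\Big/\tbinom nr\Big)\binom ns .
\]
Note that $(n,r,0)$ admits $0$ and $(n,r,r)$ admits $1$. The value of $\lambda$ for which $K_{n-1}^r$ gives equality is
\[
\lambda^*(n,r,s)=\frac{s(n-r)}{r(n-s)} .
\]

\begin{lemma}\label{lem:step}
Let $1\le s<r<n$. Suppose that $(n-1,r,s)$ admits $\lambda_0\in[0,1]$ and that $(n-1,r-1,s-1)$ admits $\lambda_1\in[0,1]$. Then $(n,r,s)$ admits every $\lambda\ge\lambda^*(n,r,s)$ such that
\begin{equation}\label{eq:cond}
(n-s)\lambda_0+s\lambda_1\le n\lambda,\qquad\lambda_0\le\Big(1+\frac u{n-r}\Big)\lambda,\qquad\lambda_1\le\Big(1+\frac us\Big)\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=r/n$ and $\sigma=s/n$. Let $G$ have density $\alpha>0$, let $v$ be a vertex of minimum degree, and let $\alpha_0,\alpha_1$ be the densities of $G-v$ and $G/v$. Then $\alpha=(1-p)\alpha_0+p\alpha_1$ and $0\le\alpha_1\le\alpha_0\le1$. By Observation~\ref{obs:split}, it suffices to show that
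\[
(1-\sigma)\psi_{\lambda_0}(\alpha_0)+\sigma\psi_{\lambda_1}(\alpha_1)\ge\psi_\lambda(\alpha).
\]
For fixed $\alpha$, the admissible pairs $(\alpha_0,\alpha_1)$ form a segment on which the left side is concave. So we need only check its endpoints.

If $\alpha_0=\alpha_1$, use convexity in $\lambda$ and the first condition in \eqref{eq:cond}.

If $\alpha_1=0$, put $z=1/\alpha_0-1\ge0$. On taking reciprocals, our inequality becomes
\[
1+\lambda_0z\le(1-\sigma)\Big(1+\lambda\,\frac{p+z}{1-p}\Big).
\]
It holds at $z=0$ because $\lambda\ge\lambda^*$. The coefficients of $z$ compare correctly by the second condition.

Finally let $\alpha_0=1$ and $0<\alpha_1<1$. We need $\sigma(1-\psi_{\lambda_1}(\alpha_1))\le1-\psi_\lambda(\alpha)$, which is clear if $\lambda_1=0$. Otherwise put $z=\alpha_1/(1-\alpha_1)$ and take reciprocals. The inequality becomes
\[
\sigma\Big(1+\frac{1-p+z}{\lambda p}\Big)\le1+\frac z{\lambda_1}.
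\]
Again it holds at $z=0$ because $\lambda\ge\lambda^*$, and the third condition compares the coefficients of $z$.
\end{proof}

\begin{lemma}\label{lem:crude}
If $0<r<n$ and $0\le s\le\min\{r,n-r\}$, then $(n,r,s)$ admits $\frac{s(n-s)}{r(n-r)}$.
\end{lemma}

\begin{proof}
We use induction on $n$. By taking complements of the edges we may assume $r\le n/2$, and we may assume $0<s<r$. Let $\lambda,\lambda_0,\lambda_1$ be the values of the given expression at the three triples in Lemma~\ref{lem:step}. They lie in $[0,1]$, and $\lambda\ge\lambda^*$. Moreover,
\[
\frac{\lambda_0}\lambda=1+\frac u{(n-s)(n-r-1)},\qquad\frac{\lambda_1}\lambda=1-\frac u{s(r-1)} .
\]
Since $n-r-1\ge r-1$, all the conditions in \eqref{eq:cond} hold.
\end{proof}

We now improve this value gradually as $n$ grows, until it reaches $\lambda^*$.

\begin{lemma}\label{lem:fine}
Let $r>s\ge0$ and $n\ge6r$. Then $(n,r,s)$ admits $(1+\gamma)\lambda^*(n,r,s)$, where
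\[
\gamma=\gamma(n,r,s)=\frac ur\Big(1-\frac n{12r}\Big)_+ .
\]
\end{lemma}

\begin{proof}
We may assume $s\ge1$, and we use induction on $n$. Write $\lambda=(1+\gamma)\lambda^*$. As $\lambda^*\le1-u/r$, we have $\lambda\le1$. For $n=6r$, Lemma~\ref{lem:crude} gives the value
\[
\Big(1+\frac u{5r}\Big)^2\lambda^*\le\Big(1+\frac u{2r}\Big)\lambda^*=\lambda .
\]

Let $n>6r$, and use the subscripts $0$ and $1$ for the triples $(n-1,r,s)$ and $(n-1,r-1,s-1)$. Then
\[
\lambda_0^*\le\lambda^*,\qquad\lambda_1^*=\Big(1-\frac u{s(r-1)}\Big)\lambda^* .
\]
The function $t\mapsto1/t-(n-1)/(12t^2)$ increases on $(0,r]$, because $n-1\ge6r$. Hence $\gamma_1\le\gamma_0$. Also $\gamma_0-\gamma$ is at most $u/(12r^2)$, and it is $0$ if $n>12r$. So $\gamma_0\le\gamma+u/(nr)$. It follows that $\lambda_0,\lambda_1\le(1+u/(nr))\lambda$, which gives the last two conditions in \eqref{eq:cond}. The first holds because
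\[
\frac{(n-s)\lambda_0+s\lambda_1}n\le(1+\gamma_0)\Big(1-\frac u{nr}\Big)\lambda^*\le(1+\gamma)\lambda^* .\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

For $r>s\ge0$ put
\[
\eps(x)=\eps_{r,s}(x)=\frac{us}r\Big(\frac1x-\frac1{12r}\Big)_+ .
\]
Define a continuous function $\Phi=\Phi_{r,s}$ on $[0,\infty)$ by
\[
\Phi\left(\binom xr\right)=\frac{\binom xs}{1+\eps(x)}\qquad\text{for }x\ge6r,
\]
and by letting $\Phi$ be linear on $[0,\binom{6r}r]$ with $\Phi(0)=0$. We will prove the following statement, which makes no assumption on the size of $G$.

\begin{theorem}\label{thm:general}
For $r>s\ge0$, every $r$-graph $G$ satisfies $h_s(G)\ge\Phi_{r,s}(|G|)$.
\end{theorem}

We need three lemmas. In their proofs we write $b_k(x)=\binom xk$ and $\ell_k=b_k'/b_k=\sum_{i=0}^{k-1}1/(x-i)$.

\begin{lemma}\label{lem:concave}
The function $\Phi_{r,s}$ is concave.
\end{lemma}

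\begin{proof}
This is clear for $s=0$, so let $s\ge1$. For $x>6r$ with $x\ne12r$, the derivative of $\Phi$ at $b_r(x)$ is
\begin{equation}\label{eq:slope}
\frac{b_s}{(1+\eps)b_r}\cdot\frac{\ell_s+\eta}{\ell_r},\qquad\text{where}\quad\eta=-\frac{\eps'}{1+\eps}.
\end{equation}
Here $\eta=us/(rx^2(1+\eps))$ for $x<12r$, and $\eta=0$ for $x>12r$. So $0\le\eta\le u/x^2$, while $\ell_r-\ell_s\ge u/x$. The second factor in \eqref{eq:slope} is therefore at most $1$, and the derivative does not increase when we leave the linear part of $\Phi$. It jumps down at $x=12r$.

The function $x(1+\eps(x))$ is increasing, so $x\eta$ is non-increasing. So is $x\ell_s$. Hence $(\ell_s+\eta)'/(\ell_s+\eta)\le-1/x$. Also $-\ell_r'/\ell_r\le1/(x-r)$. The logarithmic derivative of \eqref{eq:slope} is thus at most
\[
\ell_s-\ell_r+\eta-\frac1x+\frac1{x-r}\le\frac1x\Big(-u+\frac ux+\frac r{x-r}\Big)\le\frac1x\Big(-u+\frac u{12}+\frac15\Big)<0 .\qedhere
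\]
\end{proof}

\begin{lemma}\label{lem:near}
Let $r>s\ge1$, and let $G$ be an $r$-graph on $n$ vertices with $|G|=\binom xr$, where $x\ge6r$ and $n-1<x\le n$. Then $h_s(G)\ge\Phi(|G|)$. If $12r\le x<n$, the inequality is strict.
\end{lemma}

\begin{proof}
For $x\ge r$, regard $1/b_s$ as a function of $1/b_r$. Its derivative is $(b_r/b_s)(\ell_s/\ell_r)$. The first factor increases strictly with $x$. The second also increases, because $(x-i)/(x-l)$ increases with $x$ when $i>l$. Since $1/b_r$ decreases with $x$, our function is strictly concave. Comparing it with its chord between $x=n$ and $x=n-1$ gives
\begin{equation}\label{eq:chord}
\lambda^*(n,r,s)\left(\frac{\binom nr}{\binom xr}-1\right)\le\frac{\binom ns}{\binom xs}-1,
\end{equation}
with strict inequality for $n-1<x<n$. By Lemma~\ref{lem:fine} and \eqref{eq:chord},
\[
\frac{\binom ns}{h_s(G)}\le1+(1+\gamma)\left(\frac{\binom ns}{\binom xs}-1\right).
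\]
Multiplying by $\binom xs/\binom ns$, which is at least $1-s/n$, we obtain
\[
\frac{\binom xs}{h_s(G)}\le1+\gamma\left(1-\frac{\binom xs}{\binom ns}\right)\le1+\frac{\gamma s}n=1+\eps(n)\le1+\eps(x).
\]
Strictness is inherited from \eqref{eq:chord}.
\end{proof}

The next lemma is the heart of the proof. It shows that one spare vertex pays for the change in the error term.

\begin{lemma}\label{lem:gain}
Let $r>s\ge1$, $x\ge7r$ and $m=\binom xr$. If $0<d\le rm/(x+1)$, then
\[
\Phi_{r,s}(m-d)+\Phi_{r-1,s-1}(d)>\Phi_{r,s}(m).
\]
\end{lemma}

\begin{proof}
The left side is concave in $d$, and equals the right side at $d=0$. So we may assume that $d=rm/(x+1)=\frac x{x+1}\binom{x-1}{r-1}$. With $\beta=\frac{x-1}{(x+1)(r-1)}\in[0,1]$ we have
\[
m-d=\frac x{x+1}\binom{x-1}r+\frac1{x+1}\binom xr,\qquad d=(1-\beta)\binom{x-1}{r-1}+\beta\binom{x-2}{r-1}.
\]
We apply Lemma~\ref{lem:concave} to these two convex combinations. All four points lie outside the interiors of the linear parts.

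Each of the four error terms is at most $\eps(x-1)$. Indeed, $\eps_{r,s}$ and $\eps_{r-1,s-1}$ are non-increasing. Moreover, $\eps_{r-1,s-1}(x-2)\le\eps_{r,s}(x-1)$, because $(s-1)/(r-1)\le s/r$ and $(x-1)(x-2)\ge12r(r-1)$. So the left side in the lemma, multiplied by $1+\eps(x-1)$, is at least
\begin{align*}
&\frac x{x+1}\binom{x-1}s+\frac1{x+1}\binom xs+(1-\beta)\binom{x-1}{s-1}+\beta\binom{x-2}{s-1}\\
&\qquad=\binom xs+\frac1{x+1}\Big(1-\frac{s-1}{r-1}\Big)\binom{x-1}{s-1}=(1+g)\binom xs,
\end{align*}
where $g=us/((r-1)x(x+1))$. Since $x>2r-1$,
\[
\eps(x-1)-\eps(x)\le\frac{us}{rx(x-1)}<g .
\]
Therefore $(1+g)(1+\eps(x))>1+\eps(x-1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on the number $n$ of vertices, for all $r$ and $s$ together. The case $s=0$ is clear, so let $s\ge1$ and $m=|G|$.

\medskip\noindent\textbf{Case 1:} $m\le\binom{7r}r$.
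For $6\le\xi\le7$ we have $(12-\xi)(\xi-2)^2\ge96>12\xi$. With $x=\xi r$, this shows that $\eps(x)\ge us/(x-2r)^2$ for $6r\le x\le7r$. Now apply Lemma~\ref{lem:down}, with $x\ge6r$ chosen so that $\binom xr=\max\{m,\binom{6r}r\}$.

\medskip
In the remaining cases we write $m=\binom xr$, where $7r<x\le n$.

\medskip\noindent\textbf{Case 2:} $n<x+1$. This is Lemma~\ref{lem:near}.

\medskip\noindent\textbf{Case 3:} $n\ge x+1$.
A vertex $v$ of minimum degree lies in $d\le rm/(x+1)$ edges. By Observation~\ref{obs:split}, induction and Lemma~\ref{lem:gain},
\[
h_s(G)\ge\Phi_{r,s}(m-d)+\Phi_{r-1,s-1}(d)\ge\Phi_{r,s}(m).
\]
The last inequality is strict if $d>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\ge12r$ we have $\eps(x)=0$, so the inequality is part of Theorem~\ref{thm:general}. Suppose that equality holds. Delete all isolated vertices, and let $n$ vertices remain. Case~3 gives strict inequality, so $n<x+1$. By Lemma~\ref{lem:near} we then have $x=n$, and $G$ is complete. The converse is Gottlieb's theorem.
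\end{proof}

\section{Tightness of the main result}\label{sec:tight}

The following $r$-graph is one of the extremal examples for $s=1$ in \cite{AAK}. For $r=2$ it is the $4$-cycle.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $W$ be a set of $2r-2$ vertices, and let $a,b$ be two further vertices. Let $G$ consist of the sets $B\cup\{a\}$ and $B\cup\{b\}$ with $B\in\binom W{r-1}$. Then
\[
|G|=2\binom{2r-2}{r-1}>\binom{2r-1}r,
\]
so $|G|=\binom xr$ with $x>2r-1$.

The columns containing both $a$ and $b$ are zero. For $T\in\binom W{s-1}$ we have
\[
X_{T\cup\{a\}}+X_{T\cup\{b\}}=X_T=\frac1{r-s}\sum_{w\in W\setminus T}X_{T\cup\{w\}} .
\]
Hence the columns avoiding $b$ span all the others, and $\rk M_s^r(G)\le\binom{2r-1}s<\binom xs$.
\end{proof}

\section{Random inclusion matrices}\label{sec:random}

Theorem~\ref{thm:random} is an analogue of the hitting-time theorems for the integral homology of Linial--Meshulam complexes, due to \L uczak and Peled \cite{LP} and to Newman and Paquette \cite{NP}. From \cite{LP} we take the idea of showing first that almost all rows are generated, and finishing by a local argument. We carry out the first step successively in the links of sets of sizes $0,1,\dots,s-1$.

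In this section $r>s\ge1$ are fixed, $n$ is large, and \emph{whp} means with probability $1-o(1)$. Let $\row(A)$ be the row of $M_s^r(K_n^r)$ indexed by $A$, and let
\[
F(G)=\Big\{A\in\tbinom{[n]}r:\row(A)\notin\Lambda(G)\Big\}.
\]
This family shrinks as $G$ grows. The \emph{density} of a set $T$ is the proportion of the $r$-sets containing $T$ which lie in $F(G)$.

Let $T=(t_1,\dots,t_j)$ and $T'=(t_1',\dots,t_j')$ together consist of $2j$ distinct vertices. For $I\subseteq[j]$, obtain $T_I$ from $T$ by replacing $t_i$ with $t_i'$ for all $i\in I$. For an $(r-j)$-set $B$ avoiding $T$ and $T'$, put
\[
\partial_{T,T'}(B)=\sum_{I\subseteq[j]}(-1)^{|I|}\row(T_I\cup B).
\]
The coordinate of this vector at $S$ is $(-1)^{|I|}$ if $S=T_I\cup S_0$ for some $I$ and some $S_0\subseteq B$. Otherwise it is $0$. So for $j\le s$, the vector $\partial_{T,T'}(B)$ is the image of the row of $B$ in $M_{s-j}^{r-j}$ under a linear map depending only on $T$ and $T'$. For $j=s$ it does not depend on $B$, and we write $\partial_{T,T'}$. For $j=s+1$ it is zero.

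\begin{lemma}\label{lem:heavy}
Let $c=2^{-(s+2)(r-s)}$. Every member of $F(G)$ contains a set of size at most $s$ and density at least $c$.
\end{lemma}

\begin{proof}
A member of $F(G)$ has density $1$. So it suffices to show that a set $U$ of size greater than $s$ and density $\beta$ has a proper subset of density at least $2^{-s-2}\beta$.

Fix $T\subseteq U$ of size $s+1$. Choose an $r$-set $T\cup B\supseteq U$ uniformly at random, and then choose $T'$ uniformly outside it. Since $\partial_{T,T'}(B)=0$, if $T\cup B\in F(G)$ then $T_I\cup B\in F(G)$ for some $I\ne\emptyset$. Hence for some $I\neq\emptyset$ the latter event has probability at least $2^{-s-1}\beta$. The set $T_I\cup B$ is uniform among the $r$-sets meeting $U$ exactly in $U'=U\setminus\{t_i:i\in I\}$. These form a proportion $1-o(1)$ of the $r$-sets containing $U'$, so $U'$ is as required.
\end{proof}

Given $T$ and $T'$, call an $(r-j)$-set $B\subseteq[n]\setminus T$ \emph{good} if it avoids $T'$ and $T_I\cup B\notin F(G)$ for all $I\ne\emptyset$. In this case
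\begin{equation}\label{eq:good}
\row(T\cup B)\equiv\partial_{T,T'}(B)\pmod{\Lambda(G)}.
\end{equation}

\begin{observation}\label{obs:good}
Fix $\delta>0$ and $j\le s$. Suppose that all sets of size less than $j$ have density at most $\delta$. Then for every $j$-set $T$ there is $T'$ for which at least $(1-2^j\delta)\binom{n-j}{r-j}$ sets $B$ are good.
\end{observation}

\begin{proof}
Choose $T'$ and $B$ independently at random outside $T$. They are disjoint whp. As in the previous proof, each $T_I\cup B$ with $I\ne\emptyset$ then lies in $F(G)$ with probability at most $\delta+o(1)$.
\end{proof}

\begin{lemma}\label{lem:lattice}
For all $k\ge1$ and $\delta>0$ there is $C$ with the following property. Let $X$ be a finite list of vectors in $\{0,1\}^N$, each with at most $k$ ones. Select its members independently with probability $p$, and suppose that $\mu=p|X|\ge CN$. Then, with probability at least $1-e^{-\delta\mu/2}$, the selected vectors generate a group containing all but at most $\delta|X|$ members of $X$.
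\end{lemma}

\begin{proof}
Go through the selected vectors, keeping those which enlarge the group generated so far. The covolume of this group in its real span starts at $1$ and is always at least $1$. When the rank grows, the covolume is multiplied by at most $\sqrt k$. At any other enlargement it is at least halved. So we keep at most $N(1+\frac12\log_2k)\le L:=kN$ vectors.

If the conclusion fails, then some set of at most $L$ vectors is selected, while none of the more than $\delta|X|$ vectors outside the group it generates is selected. This has probability at most
\[
\sum_{l\le L}\binom{|X|}lp^le^{-\delta\mu}\le(e\mu/L)^Le^{-\delta\mu},
\]
which is at most $e^{-\delta\mu/2}$ when $\mu/L$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Give each $r$-set an independent Poisson clock of rate $1$, and let $G_t$ consist of the $r$-sets whose clocks have rung by time $t$. Let $\tau$ be the first time at which all $s$-sets are covered. Put
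\[
D=\binom{n-s}{r-s},\qquad t_0=\frac{s\sqrt{\ln n}}D,\qquad t_\pm=\Big(s\pm\frac1{10}\Big)\frac{\ln n}D .
\]
An $s$-set is uncovered at time $t$ with probability $e^{-Dt}$, and two distinct $s$-sets lie in $O(D/n)$ common $r$-sets. By the first and second moment methods, $t_-<\tau<t_+$ whp.

\medskip\noindent\textbf{Step 1: sets of size less than $s$.}
Divide $[0,t_0]$ into $s$ rounds of equal length, numbered $0,\dots,s-1$. We show by induction on $j$ that, for every fixed $\delta>0$, whp all sets of size at most $j$ have density at most $\delta$ after round $j$.

Condition on the earlier rounds, and assume that the sets of size less than $j$ have density at most $\delta'=2^{-j-1}\delta$. For a $j$-set $T$, choose $T'$ by Observation~\ref{obs:good}. Apply Lemma~\ref{lem:lattice} to the rows of $M_{s-j}^{r-j}$ indexed by the good sets $B$, selecting $B$ if $T\cup B$ rings in round $j$. Here $N=\binom n{s-j}$ and $\mu=\Theta(n^{s-j}\sqrt{\ln n})$. With probability $1-e^{-\Omega(n)}$, the selected rows generate all but a proportion $\delta'$ of these rows.

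By \eqref{eq:good} and the linear map described above, $T\cup B$ lies outside $F$ at the end of the round whenever the row of $B$ is so generated. The density of $T$ is then at most $2^j\delta'+\delta'\le\delta$. A union bound over $T$ completes the induction.

\medskip\noindent\textbf{Step 2: all but a few $s$-sets.}
Fix $\delta>0$ with $2^s\delta<\min\{c,1/(10s)\}$. Condition on the process up to time $t_0$. We may assume that all sets of size less than $s$ have density at most $\delta$, and that $|G_{t_0}|\le n^s\ln n$. For each $s$-set $S$ fix $S'$ as in Observation~\ref{obs:good}.

Let $Y$ be the family of those $S$ for which no $S\cup B$ with $B$ good rings in $(t_0,t_-]$. If $S\notin Y$, then $\partial_{S,S'}\in\Lambda(G_{t_-})$ by \eqref{eq:good}. So no good $B$ has $S\cup B\in F(G_{t_-})$, and $S$ has density less than $c$ from time $t_-$ on.

Each $S$ has at least $(1-1/(10s))D$ good sets, so $\Pr(S\in Y)\le n^{-s+1/5}$. Hence whp $U=\bigcup Y$ has $o(n)$ vertices. Similarly, two given $s$-subsets of an $r$-set $A$ both lie in $Y$ with probability at most $n^{-2s+2/5}$, and this bound holds even if we condition on the clock of $A$. The expected number of edges of $G_{t_+}$ containing two members of $Y$ is therefore
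\[
O\Big(n^s\ln n+\tbinom nrt_+\Big)\,n^{-2s+2/5}=o(1).
\]
So whp there is no such edge.

\medskip\noindent\textbf{Step 3: the remaining $s$-sets.}
Assume all the events above, and let $G=G_\tau$. By Lemma~\ref{lem:heavy}, every member of $F(G)$ contains a member of $Y$.

Let $S\in Y$. It lies in an edge $A=S\cup B_0$ of $G$, and $A$ contains no other member of $Y$. Choose an $s$-tuple $S''$ outside $U\cup A$, and now form the sets $S_I$ using $S''$. For $I\ne\emptyset$, the set $S_I\cup B_0$ contains no member of $Y$, and so is not in $F(G)$. Thus $\partial_{S,S''}\equiv\row(A)\equiv0\pmod{\Lambda(G)}$.

Now let $B$ be any $(r-s)$-set avoiding $U\cup S''$. For $I\ne\emptyset$, the set $S_I\cup B$ has fewer than $s$ vertices in $U$, and so is not in $F(G)$. Therefore $\row(S\cup B)\equiv\partial_{S,S''}\equiv0$. This shows that $S$ has density $o(1)$.

All sets of size at most $s$ now have density less than $c$. By Lemma~\ref{lem:heavy}, $F(G)$ is empty.
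\end{proof}

\section{Local resilience of the rank}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $M=M_s^r(K_n^r)$. The rank drops on deleting $F$ exactly when some vector $f=Mg$ with $g\ne0$ is supported on $F$. Deleting all edges through one $s$-set gives the upper bound.

For the lower bound we use the standard decomposition of $M^TM$. Its entry at $(S,S')$, where $|S\cap S'|=i$, is
\[
\binom{n-2s+i}{r-2s+i}=\sum_{l=0}^s\binom{n-2s}{r-2s+l}\binom il .
\]
For each $l$, the matrix with entries $\binom{|S\cap S'|}l$ is a Gram matrix. For $l=s$ it is the identity. So all eigenvalues of $M^TM$ are at least $\binom{n-2s}{r-s}>0$. Suppose that $f=Mg\ne0$ is supported on $F$, and that every $s$-set lies in at most $\Delta$ members of $F$. By the Cauchy--Schwarz inequality,
\[
\binom{n-2s}{r-s}\|f\|^2\le\|M^Tf\|^2=\sum_S\Big(\sum_{A\supseteq S}f(A)\Big)^2\le\Delta\binom rs\|f\|^2 .
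\]
This proves the lower bound. For $s=r-1$ it gives $m(n,r,r-1)\ge(n-2r+2)/r-1>n/r-3$.

It remains to give a construction for $s=r-1$ and $n\ge r^2$. We may work over the complex numbers, as this does not change ranks. Let $\chi:[n]\to\mathbb Z_r$ be a colouring whose classes are as equal as possible, and let $\omega=e^{2\pi i/r}$. Define
\[
f(A)=\sum_\phi\omega^{\sum_{v\in A}\phi(v)\chi(v)},
\]
where $\phi$ runs over the bijections $A\to\mathbb Z_r$. Grouping the terms according to $v=\phi^{-1}(0)$ gives $f(A)=\sum_{v\in A}g(A\setminus\{v\})$ for a suitable $g$. So $f=Mg$. Also $f(A)=r!$ when all vertices of $A$ have colour $0$, so $f\ne0$.

Replacing $\phi$ by $\phi+1$ shows that $f(A)=0$ unless $\sum_{v\in A}\chi(v)=0$. Every $(r-1)$-set lies in at most $\lceil n/r\rceil$ sets with this property. Hence $m(n,r,r-1)\le\lceil n/r\rceil-1<n/r$.
\end{proof}

\section{Concluding remarks}

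\subsection{The best threshold}
We have not found the best constant in Theorem~\ref{thm:main}, and the exact minimum rank for every number of edges remains open. For $3r\le x<12r$, Lemma~\ref{lem:down} gives the bound $\binom xs$ up to a factor $1+s(r-s)/r^2\le5/4$. Theorem~\ref{thm:sharp} and the case $s=1$ suggest the following.

\begin{problem}
Does the inequality in Theorem~\ref{thm:main} hold for all $x\ge2r$?
\end{problem}

\subsection{Fields of finite characteristic}
Sections~\ref{sec:approx} and~\ref{sec:main} use the ground field only to identify $h_s(G)$ with $\rk M_s^r(G)$. Thus over every field, any $\binom xr$ points of weight $r$ in a Boolean cube impose at least $\binom xs$ independent conditions on polynomials of degree at most $s$, provided $x\ge12r$. In particular, Theorem~\ref{thm:main} holds in every characteristic greater than $r$. In smaller characteristic the rank of $M_s^r(K_x^r)$ is given by Wilson's formula \cite{Wil} and may be less than $\binom xs$. We do not know whether complete $r$-graphs always minimize the rank there.

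\end{document}
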